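# The bracket of undirected curves detects disjointness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Chas and Kabiraj that two distinct undirected curves on an oriented surface have zero Thurston–Wolpert–Goldman bracket only if they have disjoint representatives. We also show that no cancellation occurs in the Goldman bracket of two different powers of a curve, or in the Turaev cobracket of a proper power. All three results include closed surfaces.

## 1. Introduction

Let $\Sigma$ be a connected oriented surface. A *curve* is a free homotopy class of directed loops. Write $\bar x$ for the reverse of $x$, and $\operatorname{si}(x)$ for its minimal self-intersection number. Let $[\ ,\ ]$ be the Goldman bracket [Go] and $\Delta$ the Turaev cobracket [Tu], with integer coefficients. The Thurston–Wolpert–Goldman (TWG) bracket of two undirected curves is identified with $[x+\bar x,\,y+\bar y]$.

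### Previous results

*Disjointness.* Goldman [Go] proved that if $x$ is simple, either bracket vanishes only when $x$ and $y$ have disjoint representatives. Without simplicity this fails for the directed bracket, even when $x\ne y$ [Ch]. Criteria for non-simple curves have used powers. Chas and Gadgil [CG] use large powers, and Wakuda [Wa] treats $[x^m,y]$ and $[x^m,c_1y+c_2\bar y]$ for $m\ge2$. On computer evidence, Chas and Kabiraj [CKa1] conjectured that the TWG bracket detects disjointness of any two distinct undirected curves.

*Brackets of powers.* Let $z$ not be a proper power. The bracket $[z,z^n]$ was conjectured to have $2|n|\operatorname{si}(z)$ terms, counted with multiplicity, for $n=-1$ [Ch] and for $n\ge2$ [CKa2]. Chas and Krongold [CKr1] proved this for $n\ge3$ on surfaces with boundary. For $n=-1$ and $n=2$, only non-vanishing for non-simple $z$ was known [APPR, CKa2].

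*The cobracket.* Turaev asked whether $\Delta(x)=0$ characterizes powers of simple curves, and Chas [Ch] showed that it does not. On surfaces with boundary, Chas and Krongold [CKr2] proved that $\Delta(z^k)$ detects simplicity for $k\ge3$ and computes $\operatorname{si}(z)$ for $k\ge4$. They left $k=2$ open. See [CKa3] for a recent account.

### New results

**Theorem A.** *For curves $x,y$ on $\Sigma$, we have $[x+\bar x,\,y+\bar y]=0$ if and only if $y\in\{x,\bar x\}$ or $x$ and $y$ have disjoint representatives.*

In the next two theorems, $z$ is nontrivial and is not a proper power.

**Theorem B.** *For distinct nonzero integers $m,n$, the bracket $[z^m,z^n]$ has exactly $2\operatorname{si}(z)$ distinct terms, each with coefficient $\pm mn$.*

**Theorem C.** *For $k\ge2$, the cobracket $\Delta(z^k)$ has exactly $2k\operatorname{si}(z)$ distinct terms, each with coefficient $\pm k$. Hence $\Delta(x^2)=0$ if and only if $x$ is a power of a simple curve.*

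### Method

We start from Cahn's idea [Ca] of keeping a crossing as a marked object before smoothing it (see also [AMR, CC]). A marked crossing is a pair of group elements up to simultaneous conjugation, and cancellation arises only when smoothing forgets the mark. Theorems B and C follow by recovering the mark from the smoothing.

For Theorem A we attach to each curve a piecewise Möbius homeomorphism of $\mathbb R$ whose break points are marked self-crossings. It is modelled on the leading term of the Kawazumi–Kuno action of curves on arcs [KK]. A vanishing bracket makes these homeomorphisms commute, which forces self-crossings of $x$ and of $y$ to have common smoothings. The recovery result then gives a contradiction.

If $\pi_1\Sigma$ is abelian, the theorems are immediate. On the torus, use $[x,y]=(x\cdot y)\,xy$. So we assume that the interior of $\Sigma$ is $\mathbb H/\Gamma$, with $\Gamma<PSL_2(\mathbb R)$ discrete and torsion-free. Curves are conjugacy classes in $\Gamma$. We write $|g|$ for the class of $g$, and $\sim$ for conjugacy.

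## 2. Crossing pairs

Let $g^-$ and $g^+$ be the repelling and attracting fixed points of a hyperbolic element $g$. A *crossing pair* $(a,b)$ consists of two hyperbolic elements whose axes cross transversally. Its sign $\epsilon(a,b)$ is $+1$ if $a^-,b^-,a^+,b^+$ occur counterclockwise, and $-1$ otherwise.

Suppose $x$ and $y$ are the $m$-th and $n$-th powers of non-powers, with $m,n>0$. Computing with geodesics gives the standard formula (see [CG])
$$[x,y]=mn\sum\epsilon(a,b)\,|ab|.\tag{1}$$
The sum runs over crossing pairs in $x\times y$ modulo simultaneous conjugation. There are no such pairs exactly when $x$ and $y$ have disjoint representatives.

Let $\mathcal X,\mathcal Y\subset\Gamma$ be conjugation-invariant sets. We say that $(\mathcal X,\mathcal Y)$ **cancels** if for each crossing pair $(a,b)\in\mathcal X\times\mathcal Y$ there is a crossing pair $(a',b')\in\mathcal X\times\mathcal Y$ of the opposite sign with $a'b'\sim ab$. This condition is symmetric in $\mathcal X$ and $\mathcal Y$.

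Put $X=x\cup\bar x$ and $Y=y\cup\bar y$. By (1), if the TWG bracket vanishes then $(X,Y)$ cancels.

For $g\in\Gamma$, let $\tilde g$ be the unique lift of $g$ to the universal cover of $\partial\mathbb H$ that has a fixed point. Arcs of $\partial\mathbb H$ are read counterclockwise.

**Lemma 2.1.** *Let $(g,h)$ be a positive crossing pair, and let $c$ be $gh$ or $hg$. Then $c$ is hyperbolic, with $c^+\in(g^+,h^+)$ and $c^-\in(g^-,h^-)$. In particular its axis crosses those of $g$ and $h$. Moreover $\widetilde{gh}=\tilde g\tilde h$ and $\widetilde{hg}=\tilde h\tilde g$.*

*Proof.* Both $g$ and $h$ map $[g^+,h^+]$ into itself, and $c$ maps it into its interior. The same holds for the inverses and $[g^-,h^-]$. Both $\tilde g$ and $\tilde h$ map each lift of $[g^+,h^+]$ into itself, so their products have fixed points. ∎

## 3. Reduction to rank two

Every subgroup of $\Gamma$ is free or is a closed orientable surface group of genus at least two. Thus three-generator subgroups are free, and four-generator subgroups are free or of genus two. All these groups are Hopfian.

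For free $\Gamma$, the next lemma is due to Kent [Ke] and Louder–McReynolds [LM].

**Lemma 3.1.** *If $H,K\le\Gamma$ are free of rank two and $H\cap K$ is nonabelian, then $N=\langle H,K\rangle$ is free of rank two.*

*Proof.* Otherwise $\chi(N)\le-2$. The Teichmüller space of $\mathbb H/N$, with variable positive boundary lengths, then has dimension at least six. Take a six-dimensional ball in it and lift the holonomies continuously to $SL_2(\mathbb R)$.

By Fricke's theorem, an irreducible representation of a free group $\langle u,v\rangle$ is determined up to $GL_2(\mathbb C)$-conjugacy by the traces of $u,v,uv$. Every trace is a polynomial in these three. The three traces for $H$ and the three for $K$ give a continuous map from the ball to $\mathbb R^6$.

This map is injective. Two representations with the same image are conjugate on $H$ and on $K$. The two conjugators agree up to a scalar, because $H\cap K$ acts irreducibly. So the representations have the same marked length spectrum.

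A nontrivial element of $H\cap K$ has a nonconstant trace polynomial in each triple of variables. Equating the two puts the image in a proper algebraic subset of $\mathbb R^6$. This contradicts invariance of domain. ∎

**Lemma 3.2.** *Any two noncommuting elements $a,b\in\Gamma$ lie in a free subgroup $M$ of rank two with the following properties.*

1. *If $sMs^{-1}\cap M\neq1$, then $s\in M$.*
2. *Let $g,h\in M$ be noncommuting, and suppose that $(g,h)$ is a crossing pair or that $gh$ is a proper power. If*
$$gh=(sg^{\pm1}s^{-1})(th^{\pm1}t^{-1})$$
*for some $s,t\in\Gamma$ and some choice of the two signs, then $s,t\in M$.*

*Proof.* By Lemma 3.1, the rank-two subgroups containing $a,b$ form a directed family. Let $M$ be its union.

Suppose $M$ is not finitely generated. Then it is free, and $a,b$ lie in a finitely generated free factor $M_0$. For each member $H$ of the family, $H\cap M_0$ is a nonabelian free factor of $H$, so it equals $H$. Then $M=M_0$, a contradiction. Hence $M$ belongs to the family. By Lemma 3.1 it contains every rank-two subgroup that meets it in a nonabelian group.

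(1) The group $\langle M,s\rangle$ is free and is a proper quotient of $M*\mathbb Z$. So it has rank two, and equals $M$.

(2) Taken as a defining relation on four letters, the equation presents the fundamental group of a closed surface $S$ obtained by gluing two pairs of pants along $g,h,gh$. Thus $K=\langle g,h,s,t\rangle$ is a quotient of $\pi_1S$.

Suppose $K$ has genus two. Then $K=\Gamma$ by Euler characteristic, and $S$ is orientable by first Betti numbers. So $\pi_1S\to\Gamma$ is an isomorphism, and is induced by a homeomorphism. Then $g,h,gh$ represent disjoint essential simple curves, contrary to the hypothesis.

Hence $K$ is free. The space $H^1(K;\mathbb Z/2)$ embeds in the four-dimensional space $H^1(S;\mathbb Z/2)$ as an isotropic subspace for the cup product. So $K$ has rank two, and $K\le M$. ∎

By (1), roots of nontrivial elements of $M$ lie in $M$, and elements of $M$ that are conjugate in $\Gamma$ are conjugate in $M$.

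## 4. Recovering a crossing from its smoothing

For now let $\Gamma$ be free of finite rank. For a nontrivial curve $x$, let $z$ be a non-power with a positive power in $x$. Let $R_x$ be the normal closure of $z$, and let $\pi:\Gamma\to Q_x=\Gamma/R_x$ be the quotient map. We use the following classical results (see [LS] for the first four).

- **(O1)** $Q_x$ is torsion-free (Karrass–Magnus–Solitar).
- **(O2)** Elements with the same normal closure are conjugate up to inversion. If a cyclically reduced $z$ involves some basis letter, the other letters freely generate a subgroup of $Q_x$ (Magnus).
- **(O3)** There is a homomorphism $\theta:R_x\to\mathbb ZQ_x$ with $\theta(gzg^{-1})=\pi(g)$ for all $g$ (Lyndon's identity theorem).
- **(O4)** No nonempty proper subword of a cyclically reduced $z$ lies in $R_x$ (Weinbaum).
- **(O5)** If $u,v$ do not commute, neither $uvu^{-1}v^{-1}$ nor $u^2v^2$ is a proper power [Sc, LSc].

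For $a=gz^ng^{-1}$ with $n\ne0$, call $n$ the *exponent* and $\kappa(a)=\pi(g)$ the *colour* of $a$. Then $\theta(a)=n\kappa(a)$.

Take the basis given by a rose embedded as a spine of $\mathbb H/\Gamma$, and take $z$ cyclically reduced. The Cayley tree embeds equivariantly in $\mathbb H$, so the tree axes $A_g,A_h$ of a crossing pair meet.

**Two tree axes of the same colour that share a vertex coincide.** Indeed, write the axes as $gA_z$ and $g'A_z$, and the vertex as $gu=g'u'$, with $u,u'$ proper prefixes of $z$. Then $\pi(u)=\pi(u')$, so $u=u'$ by (O4). In particular, the two members of a crossing pair have different colours.

**Proposition 4.1.** *Let $(g,h)$ and $(g',h')$ be crossing pairs of conjugates of powers of $z$, with $gh=g'h'=d$. After conjugation by a power of $d$, the pair $(g',h')$ equals $(g,h)$ or $(h,h^{-1}gh)$. If the two pairs have the same sign, the first alternative holds.*

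*Proof.* The segment $A_g\cap A_h$ is shorter than the word $z$. Otherwise the roots of $g$ and $h$, suitably inverted, would agree on a vertex and so be equal.

Let $o$ be the last vertex of this segment in the direction of $g$, and conjugate so that $o=1$. As reduced words, $g=um$ and $h=m^{-1}v$, where $u,v$ are nonempty and $d=uv$ is cyclically reduced. (The word $m$ is empty unless the axes overlap in opposite directions.) The segment $[v^{-1},1]\cup[1,u]$ is a fundamental domain for $d$ on $A_d$, and it lies in $A_h\cup A_g$. Hence
$$o\in A_g\cap A_h\cap A_d,\qquad A_d\subset\bigcup_{n}d^n(A_g\cup A_h).$$
The same covering property holds for $(g',h')$. So after conjugating that pair by a power of $d$, we may assume that $o$ lies on $A_{g'}$ or $A_{h'}$.

Since $\theta(g)+\theta(h)=\theta(g')+\theta(h')$, each of $g',h'$ has the colour and exponent of one of $g,h$. The one whose axis contains $o$ therefore equals $g$ or $h$. So $(g',h')$ is one of
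$$(g,h),\qquad(h,h^{-1}gh),\qquad(ghg^{-1},g).$$
The last two are conjugate by $d$, and have sign $-\epsilon(g,h)$. ∎

### Proof of Theorem B

Let $\Gamma$ be arbitrary. Formula (1) for $[z^m,z^n]$ has $2\operatorname{si}(z)$ summands. Suppose two of them, $(g,h)$ and $(g',h')$, give the same curve. We may assume $gh=g'h'$. By Lemma 3.2, all four elements lie in a free group $M$, where they are conjugate to powers of one non-power. Apply Proposition 4.1. Its second alternative would give $z^m\sim z^n$, which is impossible. So the two summands are the same. ∎

### Proof of Theorem C

Each of the $2\operatorname{si}(z)$ ordered pairs of crossing branches of the geodesic splits it as $z=uv$. This splitting contributes to $\Delta(z^k)$ the $k$ terms
$$\pm k\,|(uv)^iu|\otimes|v(uv)^{k-1-i}|,\qquad0\le i<k.$$
The $k-1$ further crossings of a perturbed $k$-fold curve contribute zero in total. We must show that the $2k\operatorname{si}(z)$ listed tensors are distinct.

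Each has the form $|g|\otimes|h|$, with $gh=z^k$ and $g,h$ noncommuting. Suppose two coincide. By Lemma 3.2, both crossings lift to self-crossings of $z$ in $\mathbb H/M$, and the tensors coincide there. So we may assume that $\Sigma$ is compact with boundary.

We use Chas's description of the cobracket, as stated in [CKr2, §2.1]. Write $z=z_0\cdots z_{n-1}$ as a cyclically reduced word, with indices modulo $n$. The $2k\operatorname{si}(z)$ tensors are indexed by distinct pairs $(i,l)$ with $0<l<kn$, and
$$g=z_i\cdots z_{i+l-1},\qquad h=z_{i+l}\cdots z_{i+kn-1}.$$
Here $g$ is cyclically reduced and $z_i\ne z_{i+l}$.

Suppose distinct indices give $g\sim g'$ and $h\sim h'$. Then, as words,
$$gh=u_1u_2\;e\,v_1v_2\,e^{-1},\qquad g'h'=u_2u_1\;e'\,v_2v_1\,e'^{-1},$$
where $g=u_1u_2$, the word $v_1v_2$ is cyclically reduced, and $u_1,v_1$ are nonempty. Match each nonempty block $u_j$ or $v_j$ of $gh$ with its copy in $g'h'$. Match $e$ with $e^{-1}$ read backwards.

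*Matched points have different positions on the circle $C=\mathbb R/n\mathbb Z$ that spells $z$.* For $e$, this holds because $z$ is cyclically reduced. If $u_2$ is nonempty, the two copies of each $u_j$ are followed by different letters, since $z_i\ne z_{i+l}$ for both indices. The same argument applies when $v_2$ is nonempty, since the letter following $v_1v_2$ differs from its first letter, and likewise for $v_2v_1$. If $u_2$ or $v_2$ is empty, equal positions for $u_1$ or $v_1$, respectively, would force the two indices to agree.

We finish with a sign count in the manner of Duncan and Howie [DH]. By Louder–Wilton [LW], an immersed loop in a graph that is not a proper power has a *stacking*. This is a continuous function $\eta:C\to\mathbb R$ taking different values at any two distinct points with the same image in the graph. So each nonempty block of $gh$ lies entirely above or entirely below its partner. A block through a maximum of $\eta$ is above, and a block through a minimum is below. Since $gh$ winds $k$ times around $C$, the cyclic sequence of blocks changes between above and below at least $2k\ge4$ times.

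Replacing $\eta$ by $-\eta$ if necessary, assume $\eta(i)>\eta(i+l)$. Then $e$ is below and $e^{-1}$ is above, if they are nonempty. In either case $v_1v_2$ starts lower than it ends.

It is impossible that $u_1$ is below and $u_2$ above, because comparison with the junction of $u_2u_1$ would give $\eta(i)<\eta(i+l)$. Likewise it is impossible that $v_1$ is above and $v_2$ below. So the blocks that are below are consecutive, and there are at most two changes. This is a contradiction. ∎

## 5. Envelopes at a cusp

The "if" direction of Theorem A is clear. For the converse, suppose that $(X,Y)$ cancels and contains a crossing pair $(a,b)$. By Lemma 3.2, the $M$-conjugacy classes of $a^{\pm1}$ and $b^{\pm1}$ cancel in $M$. Crossings and their signs do not depend on the hyperbolic metric, so we may give $\mathbb H/M$ a metric of finite area. It therefore suffices to prove the following.

**Proposition 5.1.** *Let $S=\mathbb H/\Gamma$ be a thrice-punctured sphere or a once-punctured torus. If $x,y$ are closed geodesics that cross and $(X,Y)$ cancels, then $X=Y$.*

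We keep these hypotheses from now on. Use the upper half-plane, with a cusp at $\infty$ whose stabilizer is generated by $\tau(p)=p+1$. Identify $\mathbb R$ with one of its lifts to the universal cover of $\partial\mathbb H$.

Call a hyperbolic element $a$ *rightward* if $a^-<a^+$, and then put $I_a=(a^-,a^+)$. Let $\hat a$ equal $a$ on $I_a$ and the identity elsewhere. Thus $\hat a=\max(\mathrm{id},\tilde a)$ on $\mathbb R$. Write $a\prec b$ if $a^-<b^-<a^+<b^+$. In that case $(a,b)$ is a positive crossing pair.

Let $\mathcal X$ be one of $x,\bar x,X$, and let $\mathcal Y$ be one of $y,\bar y,Y$. Define the **envelope**
$$F_{\mathcal X}(p)=\sup\bigl(\{p\}\cup\{\hat a(p):a\in\mathcal X\text{ rightward}\}\bigr),$$
and define $F_{\mathcal Y}$ in the same way.

The axes of elements of $\mathcal X$ are locally finite and have bounded height. So for each $\varepsilon>0$, only finitely many $I_a$ of length at least $\varepsilon$ meet a given bounded set. Hence the supremum is attained, and $F=F_{\mathcal X}$ is an increasing homeomorphism commuting with $\tau$.

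Near a point $p$ with $F(p)>p$, the map $F$ is a maximum of finitely many elements of $\mathcal X$. It thus has a *left germ* $a_1\in\mathcal X$ and a *right germ* $a_2\in\mathcal X$ at $p$. If $a_1\ne a_2$, we call $p$ a *break*. Let $B_F$ be the set of breaks. If $F$ is fixed-point free, then $B_F$ is finite modulo $\tau$, and it is nonempty because each $I_a$ is bounded.

**Lemma 5.2.** *The interval of any germ is maximal under inclusion among the intervals $I_a$, $a\in\mathcal X$. At a break $p$ we have $a_1\prec a_2$, and $d_p=a_1^{-1}a_2$ is the generator of the stabilizer of $p$ for which $p$ is repelling.*

*Proof.* All elements of $\mathcal X$ have the same translation length $\ell$. For $p\in I_a$,
$$\ell=\int_p^{a(p)}\Bigl(\frac1{t-a^-}+\frac1{a^+-t}\Bigr)dt.$$
So enlarging $I_a$ strictly increases $a(p)$. This proves maximality, and shows that the two germs at a break cross.

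If $a\prec a'$, then $a-a'$ is positive at $a'^-$ and negative at $a^+$. It has at most two zeros counted with multiplicity, so it has exactly one between these points, and that zero is simple. Hence $a_1\prec a_2$, and $d_p$ fixes $p$ with derivative greater than one.

Finally, $d_p$ is either a commutator or has the form $ugug^{-1}=(ug)^2g^{-2}$ with $u,g$ noncommuting. By (O5) it is not a proper power. ∎

**Lemma 5.3.** *If $(\mathcal X,\mathcal Y)$ cancels, then $F=F_{\mathcal X}$ and $G=F_{\mathcal Y}$ commute.*

*Proof.* By symmetry it suffices to prove $\hat b\hat a(p)\le FG(p)$ for rightward $a\in\mathcal X$ and $b\in\mathcal Y$. Since $F,G\ge\mathrm{id}$, this is clear unless $p\in I_a$ and $a(p)\in I_b$. In that case we find rightward $a'\in\mathcal X$ and $b'\in\mathcal Y$ with $\tilde b\tilde a=\tilde a'\tilde b'$. This suffices, because then
$$\hat b\hat a(p)=\tilde a'\tilde b'(p)\le\hat a'\hat b'(p)\le FG(p).$$

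If $b^-\le a^-$, take $b'=b$ and $a'=bab^{-1}$. The latter is rightward because the pole of $b$ lies to the left of $b^-$. If $b^+\le a^+$, similarly take $a'=a$ and $b'=a^{-1}ba$.

Otherwise $a\prec b$, and $c=ba$ is rightward by Lemma 2.1. Cancellation gives a positive pair $(b',a')\in\mathcal Y\times\mathcal X$ with $a'b'=c$. By Lemma 2.1, $\tilde b\tilde a=\tilde c=\tilde a'\tilde b'$.

The arc $J=(a'^+,b'^-)$ and its endpoints lie in $(c^+,c^-)$. Also $J$ contains $c^{-1}(a'^+)=b'^{-1}(a'^+)$. So the $\langle c\rangle$-translates of $J$ cover $(c^+,c^-)$, which contains $\infty$. Conjugate $(b',a')$ by a power of $c$ so that $\infty\in J$. Both elements are then rightward. ∎

**Lemma 5.4.** *The maps $F_X$ and $F_Y$ are fixed-point free, and $\tau$ has infinite order in $Q_x$ and in $Q_y$.*

*Proof.* First we show that $x$ is not a power of a simple curve. If it were, $S$ would be the torus, and some simple geodesic from the cusp to itself would miss $x$ and cross $y$. Lift it to the vertical line over a parabolic point $p$. Then $F_X(p)=p$, while $F_Y(p)=b(p)>p$ for some $b\in Y$. By Lemma 5.3, $F_X$ also fixes $b(p)$. So no $X$-axis crosses the vertical lines over $p$ and $b(p)$.

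But some $X$-axis crosses the axis of $b$. A $\langle b\rangle$-translate of it has one endpoint in $(p,b(p))$ and the other outside $I_b$. This is a contradiction.

Consequently a regular neighbourhood of $x$, together with the complementary discs, has Euler characteristic at most $-1=\chi(S)$. All other complementary regions are therefore annuli. In particular, the region at each cusp is a once-punctured disc. So every vertical line crosses an $X$-axis, and $F_X$ has no fixed point.

On the sphere, $\tau$ is a basis element and $x$ involves the other one. So $\tau$ has infinite order in $Q_x$ by (O2).

On the torus, $\tau$ is the commutator of a basis. If it had finite order, then by (O1) $Q_x$ would be $\mathbb Z^2$ or $\mathbb Z$. So $R_x$ would be the normal closure of $\tau$ or of a basis element. By (O2), the root of $x$ would be peripheral or a basis element, hence simple. We have excluded this.

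The same arguments apply to $y$. ∎

Suppose that $F=F_{\mathcal X}$ and $G=F_{\mathcal Y}$ commute and that both move $p$. At a break $q$, the logarithm of the derivative jumps by the translation length of $d_q$. By Lemma 5.2, this length is the same for all breaks in one $\Gamma$-orbit. The chain rule for $GF=FG$ therefore gives
$$\mathbf 1_{B_F}(p)+\mathbf 1_{B_G}(Fp)=\mathbf 1_{B_G}(p)+\mathbf 1_{B_F}(Gp).\tag{2}$$

**Lemma 5.5.** *Suppose that $F$ and $G$ commute and $G$ is fixed-point free. If $p\in B_G$ and $F(p)>p$, then $F^{-n}p\notin B_G$ for some $n\ge1$. Moreover $F$ has a break in the orbit $\Gamma p$.*

*Proof.* Suppose all $F^{-n}p$ lie in $B_G$. By finiteness modulo $\tau$, we have $F^nq=\tau^kq$ for some $q\in B_G$ and $n,k\ge1$. Then $F$ is fixed-point free, so $\tau^{-k}F^n$ has finitely many Möbius pieces modulo $\tau$. No piece is the identity, because $\tau^k\notin R_x$.

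The fixed set of $\tau^{-k}F^n$ is thus finite modulo $\tau$. It is $G$-invariant, so $G^mq=\tau^lq$ for some $m,l\ge1$. Taking left germs, a product of elements of $Y$ lies in $\tau^l\langle d_q\rangle$. Since $d_q\in R_y$, we get $\tau^l\in R_y$. This contradicts Lemma 5.4.

Now take the least $n\ge1$ with $F^{-n}p\notin B_G$. Equation (2) at $F^{-n}p$ gives $GF^{-n}p\in B_F$. ∎

**Lemma 5.6.** *Suppose that $F$ and $G$ commute and are both fixed-point free. Then there are integers $r,s\ge1$ and $k,\nu$, and a relation*
$$\tilde a_r\cdots\tilde a_1=\tilde\tau^{\,k}\,\tilde b_s\cdots\tilde b_1\,\tilde d^{\,\nu}.\tag{3}$$
*Here the $a_i$ are germs of $F$ and the $b_i$ are germs of $G$. The element $d$ is conjugate both to some $d_p$ with $p\in B_F$ and to some $d_{p'}$ with $p'\in B_G$. Furthermore:*

*(a) If $k=0$, then $R_x=R_y$.*

*(b) If $s>r$, there is $p\in B_F$ with $Gp\in B_F\cap B_G$ and $F^rp=\tau^kG^sp$. If $r>s$, the same holds with $(F,r)$ and $(G,s)$ exchanged and $k$ negated.*

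*(c) There are $p$ and $i\ge0$ with $Gp\in B_F$ and $F^ip\in B_F$.*

*Proof.* Call $p$ *active* if the two sides of (2) are positive. The active set is nonempty and finite modulo $\tau$. From an active point $p$, at least one of the following steps is available:

- a $G$-step $p\mapsto Gp$, allowed if $Gp\in B_F$;
- an $F$-step $p\mapsto F^{-1}p$, allowed if $p\in B_G$.

Each step leads to an active point. So some walk is periodic modulo $\tau$. Let one period contain $s$ $G$-steps and $r$ $F$-steps. By Lemma 5.5 and its symmetric version, $r,s\ge1$.

For some $k$, all points $q$ of the walk satisfy $F^rq=\tau^kG^sq$. Let $d$ generate the stabilizer of one such $q$, with $q$ repelling. The lifted left germs of the two sides agree at $q$, so they differ by a power of $\tilde d$. This gives (3).

(a) By Lemma 5.5, $d_p\in R_x$ for every $p\in B_G$. So all germs of $G$ have the same image $\beta\in Q_x$. If $k=0$, then (3) gives $\beta^s=1$. By (O1), $R_y\subset R_x$. The reverse inclusion follows by symmetry.

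(b) If $s>r$, the periodic walk contains consecutive steps $G,G,F$. Take $p$ to be the point reached after the first of these. If $r>s$, it contains consecutive steps $G,F,F$. Take the point reached after the second.

(c) Let $p$ be the start of a $G$-step, and let $i$ be the number of $F$-steps since the previous $G$-step. ∎

## 6. Proof of Proposition 5.1

We first define a grading that separates the two orientations. Let $\tilde\Gamma\cong\Gamma\times\mathbb Z$ be the group of all lifts of elements of $\Gamma$. Let $w(g)$ be the class of $\tilde g$ in $H_1(\tilde\Gamma;\mathbb Q)$. This is the familiar grading by homology and winding number.

We have $w(\tau)\ne0$. On the sphere, $\tau$ is nonzero in $H_1(S)$. On the torus, $\tau$ is the commutator of a basis $u,v$. The commutator of $\tilde u$ and $\tilde v$ has translation number $\pm1$, the Euler number of the hyperbolic structure. So it differs from $\tilde\tau$ by a generator of the centre.

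Let $\Gamma_N$ be the last term of the lower central series that contains both $x$ and $y$. For $g\in\Gamma_N$ put
$$\Lambda(g)=(w(g),\ g\Gamma_{N+1})\in H_1(\tilde\Gamma;\mathbb Q)\oplus\Gamma_N/\Gamma_{N+1}.$$
The target is torsion-free abelian. The function $\Lambda$ is conjugation-invariant and satisfies $\Lambda(g^n)=n\Lambda(g)$. By Lemma 2.1, $\Lambda(ab)=\Lambda(a)+\Lambda(b)$ for crossing pairs in $\Gamma_N$. Exchanging $x$ and $y$ if necessary, assume $\Lambda(x)\ne0$.

### Case 1: $\Lambda(x)\ne\pm\Lambda(y)$

We show that this case cannot occur. We have
$$2\Lambda(x)\notin\{0,\pm2\Lambda(y)\}.\tag{4}$$
So the product of a crossing pair in $x\times Y$ is never conjugate to the product of one in $\bar x\times Y$. Hence $(x,Y)$ and $(\bar x,Y)$ both cancel. By Lemma 5.3, $G=F_Y$ commutes with each of $F_X$, $F_x$ and $F_{\bar x}$.

Choose $p\in B_G$ and put $d=d_p$. Then $\Lambda(d)\in\{0,\pm2\Lambda(y)\}$. By Lemma 5.5 applied to $F_X$, we have $d\sim a^{-1}a'$ for a crossing pair of elements $a,a'\in X$. By (4), $a\sim a'$. So $d$ is null-homologous.

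By Lemma 2.1, the axis of $d$ crosses an $X$-axis. The algebraic intersection number of $d$ with $x$ is zero, so this axis crosses axes of elements of $x$ with both signs. Conjugating by large negative powers of $d$ moves the endpoints of these axes close to $p$, one on each side. So $p$ lies in the interval of a rightward element of $x$, and also in that of a rightward element of $\bar x$.

Thus Lemma 5.5 applies to both $F_x$ and $F_{\bar x}$. It gives $a_1\prec a_2$ in $x$ and $a_3\prec a_4$ in $\bar x$ with
$$a_1^{-1}a_2\sim d\sim a_3^{-1}a_4.$$
The pairs $(a_1^{-1},a_2)$ and $(a_3^{-1},a_4)$ have the same sign, so they are conjugate by Proposition 4.1. Then $x=\bar x$, which is impossible in a free group.

### Case 2: $\Lambda(x)=\pm\Lambda(y)$

Reverse $y$ if necessary, so that $\Lambda(x)=\Lambda(y)\ne0$. It suffices to obtain a relation (3) with $k=0$. Indeed, then $R_x=R_y$, so by (O2) $x$ and $y$ are powers of one curve. The equality $\Lambda(x)=\Lambda(y)\ne0$ then forces $x=y$.

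Apply Lemma 5.6 to $F_X$ and $F_Y$. Since $w(d)\in\{0,\pm2w(x)\}$, relation (3) gives $k\,w(\tau)\in\mathbb Z\,w(x)$. So we are done unless
$$w(x)=w(y)=j\,w(\tau)\quad\text{for some rational }j\ne0.\tag{5}$$

On the sphere, the three cusps are pairwise linearly independent in $H_1(S;\mathbb Q)$. We can therefore choose the cusp so that (5) fails. **This proves Proposition 5.1 for the sphere.**

It remains to treat the torus, assuming (5). Then $x$ and $y$ are null-homologous. Reversing both if necessary, assume $j<0$.

**Subcase 2a: one of the curves, say $x$, misses a simple closed geodesic $\gamma$.**

Let $U$ be the component of the preimage of $S\setminus\gamma$ adjacent to $\infty$. Its stabilizer $P$ is the fundamental group of a pair of pants.

Each lift of $\gamma$ lies beneath an $X$-axis. To see this, take an $X$-interval containing one of its endpoints, which exists by Lemma 5.4. The axes do not cross, so the interval contains the other endpoint too. An $X$-axis outside $U$ lies beneath a lift of $\gamma$, so its interval is not maximal. By Lemma 5.2, all germs of $F_X$ have their axes in $U$, and so belong to $P$.

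For a break $q$ of $F_X$, the axis of $d_q\in P$ crosses an $X$-axis. So it is not a lift of $\gamma$, and it lies in $U$.

Take $p$ as in Lemma 5.6(c), and let $b$ be a germ of $F_Y$ at $p$. The stabilizers of $p$ and $b(p)$ both have their axes in $U$, and $b$ carries the first axis to the second. Hence $b\in P$, and $y$ also misses $\gamma$.

The elements of $X$ with axis in $U$ form one $P$-conjugacy class together with its inverse, and likewise for $Y$. These classes cross, and they cancel in $P$. Indeed, let $(a,b)$ be a crossing pair with axes in $U$, and let $(a',b')\in X\times Y$ be a crossing pair with $a'b'=ab$. By Lemma 2.1, the axis of $ab$ lies in $U$, and the axes of $a'$ and $b'$ cross it. So they too lie in $U$. The sphere case, applied to $P$, gives $X=Y$.

**Subcase 2b: both $x$ and $y$ fill $S$.**

We first show that $F=F_x$ is fixed-point free. Since $x$ is null-homologous, there is an integer function on the regions of $S\setminus x$ that increases, by the multiplicity of $x$, on crossing $x$ from left to right.

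Suppose $F(p)=p$. Then all crossings of the vertical geodesic over $p$ with $x$ have the same sign, and there is at least one. So the function is monotone and nonconstant along this geodesic. As there are finitely many regions, the geodesic eventually stays in one of them. Since $x$ fills, that region is the cusp region, where the geodesic also began. This is a contradiction.

Likewise $G=F_y$ is fixed-point free. The grading shows that $(x,y)$ cancels, so $F$ and $G$ commute. Apply Lemma 5.6 to them. Now $w(d)=0$, so (3) and (5) give
$$k=(r-s)j.$$
If $r=s$, we are done. Otherwise we may assume $s>r$ by symmetry, and then $k>0$. We derive a contradiction.

Take $p$ as in Lemma 5.6(b). Then $F^rp=\tau^kG^sp>G^rp$. Since $F$ and $G$ are commuting increasing maps, it follows that
$$p<Gp<Fp.$$
Let $b$ and $b'$ be the left germs of $G$ at $p$ and $Fp$. By Lemma 5.2, the repelling point of the germ strictly increases at each break. Since $Gp\in B_G$, we get $b\ne b'$.

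Let $a_1,a_2$ be the germs of $F$ at $p$, and let $a_1',a_2'$ be its germs at $Gp=b(p)$. Put $d=d_p$. By Lemma 5.2,
$$a_1^{-1}a_2=d=b^{-1}(a_1'^{-1}a_2')b.$$
Proposition 4.1 gives $b^{-1}a_1'b=d^na_1d^{-n}$ for some $n$. The left germs of $GF=FG$ at $p$ give $b'a_1=a_1'b$. Hence
$$b^{-1}b'=d^n\,a_1d^{-n}a_1^{-1}.\tag{6}$$

Apply the homomorphism $\theta:R_y\to\mathbb ZQ_y$ to (6), and let $m>0$ be the exponent of $y$. Since $Gp\in B_G$, we have $\theta(d)=m(\kappa_2-\kappa_1)$ for two distinct colours $\kappa_1,\kappa_2$. The image $\alpha$ of $a_1$ in $Q_y$ is nontrivial, since otherwise (3) would give $\tau^k\in R_y$. We obtain
$$\kappa(b')-\kappa(b)=n\,(\kappa_2+\alpha\kappa_1-\kappa_1-\alpha\kappa_2).$$
Inside the parentheses, no positive term equals a negative term. So the right side has $\ell^1$-norm $4|n|$, while the left side has norm at most $2$. Thus $n=0$, and (6) gives $b=b'$, a contradiction.

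This proves Proposition 5.1, and with it Theorem A. ∎
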